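# Nullary unification from K to KTB without parameters, and modal logics of infinitary type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeřábek proved that the modal logic K has nullary unification type. We give a single parameter-free formula that is nullary in every normal modal logic between K and KTB. This determines the elementary unification types of KD, KT, KB, KDB and KTB, for which nullary type had been obtained only with parameters. The same method classifies all extensions of KB in the setting with parameters. We also construct continuum many extensions of K4 of infinitary unification type. To our knowledge, these are the first modal logics of that type.

## 1. Introduction

In *elementary* unification every propositional atom may be substituted. In unification *with parameters*, some atoms must be left fixed.

### Previous results

Ghilardi [8] proved that K4, S4, GL and other standard transitive logics are finitary. Jeřábek [10] proved that K is nullary, using the formula $x\to\Box x$. Balbiani and Tinchev [5] adapted his argument to $\mathrm{K}+\mathrm{Alt}_1$.

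Jeřábek's unifiers depend on the formulas $\Box^n\bot$. In KD, KT, KDB and KTB, his formula has only the unifiers $\top$ and $\bot$. Later work overcame this by using parameters. With parameters, KD is nullary (Balbiani and Gencer [2]), KT is nullary (Balbiani [1]), and so are the logics between KB and KTB (Balbiani and Gencer [3]). The restriction to parameters is pointed out in [3] and [4]. The preprint version of [3] also lists the types of the Church–Rosser logics KG, KDG and KTG as unknown.

As for the infinitary type, Dzik, Kost and Wojtylak [7, §5.2] record that no modal or intermediate logic of this type has been found.

Pawlowski [12] recently showed that unifiability in K is undecidable. That result concerns a different question and is not used here.

### New results

Write $\mathrm{Alt}_n$ for the axiom saying that every point has at most $n$ successors. Write KTM for $\mathrm{KT}+(\Box\Diamond p\to\Diamond\Box p)$.

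**Theorem A.** There is a parameter-free formula, of modal depth one and in four variables, that is nullary in every normal modal logic $L\subseteq\mathrm{KTB}$. The same formula is nullary in every normal logic contained in $\mathrm{KTB}+\mathrm{Alt}_6$ or in KTM. Elementary unification is also nullary in every normal logic contained in $\mathrm{KD}+\mathrm{Alt}_2$ or in $\mathrm{KT}+\mathrm{Alt}_3$.

The case $L=\mathrm K$ gives the main theorem of [10]. Theorem A also covers KD, KT, KB, KDB and KTB. It covers KG, KDG and KTG because KB proves $\Diamond\Box p\to\Box\Diamond p$.

This completes the determination of the elementary types of the fifteen logics axiomatized by D, T, B, 4 and 5. The six contained in KTB are nullary. The logics K4, KD4 and S4 are finitary [8, 11], and the six extensions of K5 are unitary (see [9]).

Call $L$ *weakly transitive* if it proves $\Box^{\le m}p\to\Box^{m+1}p$ for some $m$, where $\Box^{\le m}p=\bigwedge_{i\le m}\Box^ip$. The next theorem extends [3] from an interval of logics to all extensions of KB.

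**Theorem B.** With parameters, a consistent normal extension of KB is unitary if it is weakly transitive, and nullary otherwise.

The unitary half is standard (cf. [6]). The new part is the nullary half.

**Theorem C.** There are continuum many normal extensions of K4 with the finite model property whose unification type is infinitary, both with and without parameters.

### Sources of the methods

The iteration in Lemma 1 generalizes Jeřábek's unifiers $\Box^{<n}x\wedge\Box^n\bot$. The patching of valuations there is a variant of the gluing argument in [10], which goes back to Williamson. The use of three colours to orient a symmetric frame in Section 5 comes from [3]. Section 6 draws on Ghilardi's extension property [8], and its definability step is in the style of the de Jongh–Sambin fixed-point theorem.

The idea that removes parameters is to use the branching of the frame in their place. No substitution can make a point see more colours than it has successors.

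## 2. Preliminaries

Atoms are variables or parameters. There are countably infinitely many variables. There are no parameters in the elementary setting, and countably infinitely many in the setting with parameters. Substitutions fix parameters. Except in Section 5, all arguments apply to both settings.

Let $L$ be a normal modal logic, and let $\varphi$ be a formula with set of variables $X$. A *unifier* of $\varphi$ is a substitution $\sigma$ with $\vdash_L\sigma(\varphi)$. We write $\sigma\preceq\tau$ if there is a substitution $\theta$ such that
$$\vdash_L\sigma(x)\leftrightarrow\theta(\tau(x))\qquad\text{for all }x\in X.$$
A unifier $\tau$ is *maximal* if $\tau\preceq\tau'$ implies $\tau'\preceq\tau$ for every unifier $\tau'$.

A unifiable formula is *nullary* if some unifier lies below no maximal unifier. Otherwise it is *unitary*, *finitary* or *infinitary*, according as the number of maximal unifiers up to equivalence is one, finite and greater than one, or infinite. The type of $L$ is the worst type of a unifiable formula, in the order unitary, finitary, infinitary, nullary.

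We use general frames $(W,R,\mathcal A)$, in which valuations take values in the algebra $\mathcal A$ of admissible sets. In a Kripke frame all sets are admissible. A *proper successor* of $w$ is a successor different from $w$. The set of points reachable from $w$ in at most $d$ steps is $R^{\le d}(w)$.

For a valuation $V$ and a substitution $\sigma$, let $V^\sigma$ assign to each atom $p$ the truth set of $\sigma(p)$ under $V$. We use two standard facts.

* **Substitution.** $V,w\models\sigma(\psi)$ iff $V^\sigma,w\models\psi$.
* **Locality.** If two valuations on a frame agree on $R^{\le d}(w)$, they give the same truth value at $w$ to every formula of modal depth at most $d$.

## 3. A criterion for nullary type

Let $F(x)$ be a formula in which the variable $x$ occurs only positively. Other atoms may occur arbitrarily. Put $F^0(\bot)=\bot$ and $F^{i+1}(\bot)=F(F^i(\bot))$.

**Lemma 1.** Let $\varphi=(x\to F(x))$. Suppose that for every $d$ there are a general frame for $L$, a valuation $V$, a point $w$ and an admissible set $U$ with the following properties.

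* **(E1)** $V,w\models F^n(\bot)$ for some $n$.
* **(E2)** $R^{\le d}(w)\subseteq U$.
* **(E3)** If a valuation $V'$ agrees with $V$ on parameters, makes $\varphi$ true everywhere, and makes $x$ true at $w$, then it makes $x$ true at some point $u$ with $R^{\le d}(u)\cap U=\emptyset$.

Then $\varphi$ is nullary in $L$.

*Proof.* Let $\sigma_0$ send $x$ to $\bot$ and fix the other variables. It unifies $\varphi$. We show that no unifier $\tau\succeq\sigma_0$ is maximal.

Let $\theta$ witness $\sigma_0\preceq\tau$, so that
$$\vdash_L\neg\theta(\tau(x)),\qquad \vdash_L\theta(\tau(y))\leftrightarrow y\quad(y\in X\setminus\{x\}).\tag{1}$$
Let $d$ be the modal depth of $\tau(x)$. Take the frame and $V,w,U,n$ supplied for this $d$.

*A unifier above $\tau$.* Let $F_\tau(\psi)$ result from $F$ by simultaneously replacing $x$ by $\psi$ and every other variable $y$ by $\tau(y)$. By positivity, $F_\tau$ preserves provable implications. Choose a variable $z$ occurring in no $\tau(y)$ with $y\in X$, and put
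$$\chi_0=\bot,\qquad\chi_{i+1}=z\wedge F_\tau(\chi_i).$$
By induction, $\vdash_L\chi_i\to\chi_{i+1}$. Hence $\vdash_L\chi_n\to F_\tau(\chi_n)$. Since $\tau$ is a unifier, also $\vdash_L\tau(x)\to F_\tau(\tau(x))$. Monotonicity gives
$$\vdash_L(\tau(x)\vee\chi_n)\to F_\tau(\tau(x)\vee\chi_n).$$
Define $\tau'(x)=\tau(x)\vee\chi_n$ and $\tau'(y)=\tau(y)$ for $y\ne x$. Then $\tau'$ is a unifier. Substituting $\bot$ for $z$ shows that $\tau\preceq\tau'$.

*The inequality is strict.* Let $\theta'$ agree with $\theta$, except that $\theta'(z)=\top$. By (1) and induction, $\theta'(\chi_i)$ is $L$-equivalent to $F^i(\bot)$. Thus $\theta'(\tau'(x))$ is equivalent to $F^n(\bot)$.

Suppose that $\tau'\preceq\tau$. Then there is a substitution $\eta$ such that $\eta(\tau(x))$ is equivalent to $F^n(\bot)$. By (E1), $V^\eta,w\models\tau(x)$.

Let $V_*$ agree with $V^\eta$ on $U$ and with $V^\theta$ outside $U$. This valuation is admissible and agrees with $V$ on parameters. By (E2) and locality, $V_*,w\models\tau(x)$.

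Since the frame validates $\tau(\varphi)$, condition (E3) applies to $V'=(V_*)^\tau$. It gives a point $u$ with $V_*,u\models\tau(x)$ and $R^{\le d}(u)\cap U=\emptyset$. By locality, $V^\theta,u\models\tau(x)$. Therefore $V,u\models\theta(\tau(x))$, contradicting (1). ∎

## 4. Nullary type without parameters

Fix $k\ge1$. Choose distinct complete conjunctions of literals $c_0,\dots,c_{2k}$ in $\lceil\log_2(2k+1)\rceil$ variables other than $x$. We call these pairwise incompatible formulas *colours*. Define
$$D_j(\psi)=\bigvee_{i=0}^{2k}\ \bigvee_{\substack{J\subseteq\{0,\dots,2k\}\setminus\{i\}\\|J|=j}}\Big(c_i\wedge\bigwedge_{l\in J}\Diamond(c_l\wedge\psi)\Big).$$
Under any valuation, a point satisfying $D_j(\psi)$ has at least $j$ proper successors satisfying $\psi$. Our formula is
$$\varphi_k\ =\ x\to\big(D_{2k}(\top)\vee D_k(x)\big).$$
It has modal depth one and no parameters. The formula $\varphi_2$ has four variables.

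A *$k$-bush of height $n$* in a Kripke frame is a finite rooted tree, whose nodes are distinct points of the frame, such that:

1. every node sees its children;
2. nodes of depth less than $n$ have exactly $k$ children, nodes of depth $n$ have exactly $2k$ children, and nodes of depth $n+1$ have none;
3. every node of depth less than $n$ has at most $k-1$ proper successors in the frame other than its children.

A bush with root $w$ is *$d$-separated* if $R^{\le d}(w)\cap R^{\le d}(u)=\emptyset$ for every node $u$ of depth $n$.

**Theorem 2.** Suppose that, for every $d$, some Kripke frame for $L$ contains a $d$-separated $k$-bush. Then $\varphi_k$ is nullary in $L$.

*Proof.* We apply Lemma 1 to $F(x)=D_{2k}(\top)\vee D_k(x)$. Given $d$, take a $d$-separated bush with root $w$ and height $n$. Put $U=R^{\le d}(w)$, so that (E2) holds.

Colour the bush, starting at the root, so that the children of each node have pairwise distinct colours, all different from the colour of that node. This is possible because a node has at most $2k$ children. Let $V$ realize this colouring.

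Every node of depth $n$ satisfies $D_{2k}(\top)$, and hence $F(\bot)$. If all children of a node of depth less than $n$ satisfy $F^i(\bot)$, then that node satisfies $D_k(F^i(\bot))$, and hence $F^{i+1}(\bot)$. Thus $V,w\models F^{n+1}(\bot)$, which proves (E1).

For (E3), let $V'$ be any valuation making $\varphi_k$ true everywhere. Suppose $x$ holds at a node $v$ of depth less than $n$. This node has at most $2k-1$ proper successors, so $D_{2k}(\top)$ is false there. Hence $D_k(x)$ holds at $v$, and at least $k$ proper successors of $v$ satisfy $x$. By condition 3, one of them is a child of $v$.

Consequently, if $x$ holds at $w$, it holds at some node $u$ of depth $n$. Separation gives $R^{\le d}(u)\cap U=\emptyset$. ∎

**Proof of Theorem A.** Given $d$, take the tree described in condition 2 with $n=2d+1$, with edges directed from parents to children. Turn it into a frame in one of the following ways.

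| $k$ | Construction | Logic validated |
|---|---|---|
| 2 | Take the reflexive symmetric closure. | $\mathrm{KTB}+\mathrm{Alt}_6$ |
| 2 | Give each node one new private successor, then add loops at all points. | KTM |
| 1 | Add loops at the two leaves. | $\mathrm{KD}+\mathrm{Alt}_2$ |
| 1 | Add loops at all points. | $\mathrm{KT}+\mathrm{Alt}_3$ |

In the second frame, every point sees a point whose only successor is itself, so $\Box\Diamond p\to\Diamond\Box p$ is valid. The other entries in the last column are immediate.

In the first two frames, a node has at most one proper successor besides its children. In the last two it has none. So the tree is a $k$-bush in each case.

The undirected distance from the root to a node of depth $n$ is $2d+1$, so the bush is $d$-separated. A frame for a logic is a frame for all its sublogics, and Theorem 2 applies. ∎

The method also works with several modalities. Lemma 1 holds with the same proof when $R$ is the union of the accessibility relations.

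**Corollary 3.** Elementary unification is nullary in every normal bimodal logic contained in the tense logic of partial orders. This includes the minimal tense extensions of K, K4 and S4.

*Proof.* In $\varphi_2$, read $\Diamond\psi$ as the disjunction of the future and past diamonds applied to $\psi$. In the tree used above for $k=2$, direct every edge from its endpoint of even depth to its endpoint of odd depth, and add all loops. This is a partial order. Its union with its converse is the first frame in the table, so the proof of Theorem 2 applies. ∎

## 5. Extensions of KB with parameters

**Proof of Theorem B.** Let $L\supseteq\mathrm{KB}$ be consistent. Its canonical general frame validates $L$ and has a symmetric accessibility relation.

Suppose first that $L$ proves $\Box^{\le m}p\to\Box^{m+1}p$. Let $\sigma$ unify $\varphi$, and put
$$\rho(x)=(\Box^{\le m}\varphi\wedge x)\vee(\neg\Box^{\le m}\varphi\wedge\sigma(x))\qquad(x\in X).$$
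In the canonical model, the truth of $\Box^{\le m}\varphi$ is preserved along $R$. By symmetry, its truth value is constant on each connected component.

On components where it is true, $\rho(\varphi)$ agrees with $\varphi$, which is true there. On the other components, $\rho(\varphi)$ agrees with $\sigma(\varphi)$. So $\rho$ is a unifier. Every unifier $\tau$ satisfies $\vdash_L\tau(\Box^{\le m}\varphi)$, and hence $\vdash_L\tau(\rho(x))\leftrightarrow\tau(x)$. Thus $\tau\preceq\rho$, and $L$ is unitary.

Now suppose that $L$ is not weakly transitive. Let $s,e_0,e_1,e_2$ be the four complete conjunctions of literals in two parameters. With indices taken modulo 3, put
$$F(x)=s\vee\bigvee_{j<3}\big(e_j\wedge\Diamond((s\vee e_{j-1})\wedge x)\big).$$
We verify the hypotheses of Lemma 1 in the canonical general frame.

Given $d$, let $n=2d+1$. Let $h(v)$ be the minimum of $n$ and the distance from $v$ to the set of points containing a fixed atom $p$. The level sets of $h$ are admissible. By symmetry,
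$$vRv'\quad\text{implies}\quad|h(v)-h(v')|\le1.\tag{2}$$
Since $L$ is not weakly transitive, $\Diamond^np\wedge\bigwedge_{i<n}\neg\Diamond^ip$ is consistent. Choose a point $w$ containing it.

Let $V$ make $s$ true exactly where $h=0$, and $e_j$ true exactly where $h>0$ and $h\equiv j\pmod 3$. Put $U=\{v:h(v)>d\}$.

There is a path from $w$ along which $h$ takes the values $n,n-1,\dots,0$. Hence $V,w\models F^{n+1}(\bot)$, which is (E1). Condition (E2) follows from (2).

Let $V'$ be as in (E3), and suppose $x$ holds at $v$ with $h(v)=i>0$. Then $x\wedge(s\vee e_{i-1})$ holds at some successor $v'$. By (2), $h(v')=i-1$. Starting from $w$, we therefore reach a point $u$ satisfying $x$ with $h(u)=0$. By (2), $R^{\le d}(u)\cap U=\emptyset$. ∎

## 6. Transitive logics of infinitary type

### 6.1. The logics

For frames $G_1,\dots,G_r$, let $\langle G_1,\dots,G_r\rangle$ be their disjoint union together with a new irreflexive root that sees all other points. We call the $G_i$ its *branches*.

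Let $O$ be a single reflexive point and $A_0$ a single irreflexive point. These two frames have no branches. Define
$$A_{n+1}=\langle A_n\rangle,\qquad B_1=\langle A_0,O\rangle,\qquad B_{m+1}=\langle B_m\rangle,\qquad C_{n,m}=\langle A_n,B_m\rangle.$$

Fix any set $I$ of positive integers. Let $\mathcal C_I$ consist of

* $O$, all $A_n$ with $n\ge0$, and all $B_m$ with $m\ge1$;
* all $C_{n,m}$ with $1\le n<m$;
* all $C_{n,n}$ with $n\in I$.

Let $L_I$ be the logic of $\mathcal C_I$. These frames are finite and transitive, so $L_I$ extends K4 and has the finite model property.

The members of $\mathcal C_I$ are pairwise non-isomorphic and have no nontrivial automorphisms. Each point in one of them generates a copy of a unique member of $\mathcal C_I$, which we call its *shape*. We identify the generated subframe with that member.

On $\mathcal C_I$, the following closed formulas define the indicated shapes.

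| Formula | Shapes |
|---|---|
| $o=\Diamond\top\wedge\Box\Diamond\top$ | $O$ |
| $\alpha=\neg\Diamond o$ | all $A_n$ |
| $\gamma=\Diamond o\wedge\Diamond(\alpha\wedge\Diamond\top)$ | all $C_{n,m}$ |
| $\beta=\Diamond o\wedge\neg o\wedge\neg\gamma$ | all $B_m$ |
| $\alpha_n=\Diamond^n\top\wedge\Box^{n+1}\bot$ | $A_n$ |
| $\beta_m=\beta_{\ge m}\wedge\neg\beta_{\ge m+1}$ | $B_m$ |

Here $\beta_{\ge1}=\beta$ and $\beta_{\ge m+1}=\beta\wedge\Diamond\beta_{\ge m}$.

For $n\ge1$, the formula $\gamma\wedge\Diamond\alpha_n\wedge\neg\Diamond\beta_{n+1}$ is satisfiable in $\mathcal C_I$ exactly when $n\in I$. Hence the logics $L_I$ are pairwise distinct. We prove that each of them is infinitary.

### 6.2. Finitely many unifiers do not suffice

**Lemma 4.** The formula
$$\xi=\big(\gamma\wedge\Diamond(\alpha\wedge x)\big)\to\Diamond(\beta\wedge x)$$
is unifiable in $L_I$, and is neither unitary nor finitary.

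*Proof.* For $t\ge1$, put $\sigma_t(x)=\alpha_t\vee\beta_t$. If the root of $C_{n,m}\in\mathcal C_I$ sees a point of shape $A_t$, then $t\le n\le m$, so it also sees a point of shape $B_t$. Thus $\sigma_t$ unifies $\xi$.

Suppose a unifier $\tau$ lies above both $\sigma_t$ and $\sigma_{t'}$, where $t'\ge t+2$. Let $\theta$ and $\theta'$ be the respective witnesses. Take any valuation $V$ on $C_{t,t+1}$. Let $V_*$ agree with $V^\theta$ on the branch $A_t$ and with $V^{\theta'}$ elsewhere.

The branches are generated subframes. Under $V_*$, the formula $\tau(x)$ therefore agrees with $\sigma_t(x)$ on the branch $A_t$ and with $\sigma_{t'}(x)$ on the branch $B_{t+1}$. So it is true at the root of the first branch and false throughout the second. Then $\tau(\xi)$ fails at the root of $C_{t,t+1}$, a contradiction.

Hence no unifier lies above two of $\sigma_2,\sigma_4,\sigma_6,\dots$. ∎

It remains to show that no formula is nullary in $L_I$.

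### 6.3. Systems of models

Fix a formula $\varphi$, with set of variables $X$, set of parameters $P$ and set of subformulas $\Phi$. From now on, a *model* is a member of $\mathcal C_I$ with a valuation of $X\cup P$. The *profile* of a point is the set of formulas in $\Phi$ true at it. The profile of a model is that of its root.

A model on $G$ is specified by models on the branches of $G$ and assignments $a\in2^X$ and $e\in2^P$ at the root. Its profile is a function
$$f_G(\bar t;a,e)$$
of $a$, $e$ and the tuple $\bar t$ of profiles of its branches. Indeed, if $G\ne O$, then $\Box\psi\in\Phi$ holds at the root iff both $\psi$ and $\Box\psi$ belong to every $t_i$. If $G=O$, then $\Box\psi$ agrees with $\psi$. In particular, for $G\ne O$ the function $f_G$ depends only on the number of branches.

A *system* is a set $S$ of models with the following properties.

* **(S1)** The formula $\varphi$ is true everywhere in every member of $S$, and $S$ is closed under point-generated submodels.
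* **(S2)** Given $G\in\mathcal C_I$, members of $S$ on its branches, and $e\in2^P$, there is $a\in2^X$ such that the resulting model on $G$ belongs to $S$.

Condition (S2) includes the frames with no branches. The union of a nonempty chain of systems is a system, since each instance of (S2) involves at most two given models. By Zorn's lemma, every system is contained in a maximal one.

For a unifier $\sigma$ of $\varphi$, let
$$S(\sigma)=\{(G,V^\sigma|_{X\cup P}):G\in\mathcal C_I,\ V\text{ a valuation of all atoms on }G\}.$$

**Lemma 5.** $S(\sigma)$ is a system. If $\sigma\preceq\tau$ are unifiers, then $S(\sigma)\subseteq S(\tau)$.

*Proof.* Condition (S1) holds because $\sigma$ is a unifier and truth is preserved in generated submodels.

For (S2), choose valuations on the branches that produce the given models. The branches are disjoint, so these valuations extend to a valuation $V$ on $G$ that gives $P$ the assignment $e$ at the root. The branches are generated subframes, so $V^\sigma$ induces the given models on them.

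Finally, if $\theta$ witnesses $\sigma\preceq\tau$, then $V^\sigma$ and $(V^\theta)^\tau$ agree on $X\cup P$. ∎

The next lemma gives every maximal system a finite description.

**Lemma 6.** Let $S$ be a maximal system. There are $N\ge1$ and sets $Q_G\subseteq\{t\subseteq\Phi:\varphi\in t\}$, for $G\in\mathcal C_I$, with the following properties.

* **(a)** If $G$ has branches $G_i$, $t_i\in Q_{G_i}$ for each $i$, and $e\in2^P$, then $f_G(\bar t;a,e)\in Q_G$ for some $a$.
* **(b)** Each of $Q_{A_n}$ and $Q_{B_n}$ is independent of $n$ for $n\ge N$. All the sets $Q_{C_{n,m}}$ are equal.
* **(c)** A model belongs to $S$ iff, for every $G$, each of its points of shape $G$ has profile in $Q_G$.

*Proof.* Let $T_G$ be the set of profiles of the members of $S$ on $G$. By (S2), the sets $T_G$ satisfy (a).

Let $T_A^\infty$ consist of the profiles that belong to $T_{A_n}$ for infinitely many $n$. Define $T_B^\infty$ similarly. There are only finitely many profiles, so there is $N\ge1$ such that
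$$T_{A_n}\subseteq T_A^\infty\quad\text{and}\quad T_{B_n}\subseteq T_B^\infty\qquad(n\ge N).$$
Put
$$Q_{A_n}=T_A^\infty,\quad Q_{B_n}=T_B^\infty\quad(n\ge N),\qquad Q_{C_{n,m}}=\{t\subseteq\Phi:\varphi\in t\},$$
where the last clause applies to every $C_{n,m}\in\mathcal C_I$. Put $Q_G=T_G$ in all other cases. Then (b) holds, and $T_G\subseteq Q_G$ for every $G$.

We check (a). If no branch of $G$ is $A_n$ or $B_n$ with $n\ge N$, then $Q_{G_i}=T_{G_i}$ for all branches, and (a) follows from the same property of the sets $T_G$. Two cases remain.

*Case 1: $G=A_{n+1}$ or $G=B_{n+1}$, with $n\ge N$.* Consider $A_{n+1}$; the other case is identical. A profile $t\in T_A^\infty$ belongs to $T_{A_j}$ for some $j\ge N$. Hence, for a suitable $a$,
$$f_G(t;a,e)=f_{A_{j+1}}(t;a,e)\in T_{A_{j+1}}\subseteq T_A^\infty=Q_G.$$

*Case 2: $G=C_{n,m}$, with $n\ge N$ or $m\ge N$.* Since $n\le m$, we have $m\ge N$. Let $t_1\in Q_{A_n}$ and $t_2\in Q_{B_m}=T_B^\infty$. Choose $i\ge1$ with $t_1\in T_{A_i}$, and then $j>i$ with $t_2\in T_{B_j}$. The frame $C_{i,j}$ belongs to $\mathcal C_I$. Hence, for a suitable $a$,
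$$f_G(t_1,t_2;a,e)=f_{C_{i,j}}(t_1,t_2;a,e)\in T_{C_{i,j}}\subseteq Q_G.$$

This proves (a). Let $S'$ be the set of models satisfying the condition in (c). It satisfies (S1) by definition and (S2) by (a). It contains $S$, because $S$ satisfies (S1) and $T_G\subseteq Q_G$. By maximality, $S'=S$. ∎

### 6.4. A definable retraction

For a model $M=(G,V)$, write $M^\rho=(G,V^\rho)$.

**Lemma 7.** Let $S$ be a maximal system. There are formulas $\rho(x)$, for $x\in X$, in the atoms $X\cup P$, such that $M^\rho\in S$ for every model $M$, and $M^\rho=M$ for every $M\in S$.

*Proof.* Take the sets $Q_G$ from Lemma 6, and fix a linear order on $2^X$.

*Step 1: repairing a model.* We turn $M$ into a model $M^*$, treating each point after all its proper successors. Parameters are left unchanged.

Suppose $v$ has shape $G$ and assignments $a,e$ in $M$, and its repaired branches have profiles $\bar t$. If $f_G(\bar t;a,e)\in Q_G$, keep $a$. Otherwise replace $a$ by the least $a'$ with $f_G(\bar t;a',e)\in Q_G$.

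By induction and Lemma 6(a), such an $a'$ exists. By Lemma 6(c), $M^*\in S$, and $M^*=M$ if $M\in S$. It remains to define this operation by formulas that do not depend on $M$.

*Step 2: the information used at a point.* The *label* $\ell(v)$ of a point of shape $G$ consists of its assignments $a,e$ in $M$, the set $Q_G$, and the information whether $G=O$. There are finitely many labels. By Lemma 6(b) and the closed formulas of §6.1, each label $\ell$ is defined in all models by one formula $\lambda_\ell$.

Let $\Psi=\{\psi:\Box\psi\in\Phi\}$. The *state* of $v$ is
$$b(v)=\{\psi\in\Psi:M^*,u\models\psi\text{ for all proper successors }u\text{ of }v\}.$$
If $u$ is a proper successor of $v$, then every proper successor of $u$ is one of $v$. Hence $b(v)\subseteq b(u)$.

If $G\ne O$, the state determines the truth values of the boxed subformulas at $v$ in $M^*$. If $G=O$, the profile depends only on the assignments at $v$. In either case, the state and the label determine $f_G(\bar t;a',e)$ for every $a'$.

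Both the repaired assignment and the repaired profile of $v$ are therefore functions of $(b(v),\ell(v))$, and these functions do not depend on $M$. Write the repaired profile as $\pi(b(v),\ell(v))$. Extend $\pi$ arbitrarily to pairs that never occur.

*Step 3: states are definable.* For each $b\subseteq\Psi$ we construct a formula $\delta_b$ such that, in all models,
$$M,v\models\delta_b\quad\text{iff}\quad b(v)=b.$$
We use downward induction on $b$. Suppose $\delta_{b'}$ has been constructed for every $b'\supsetneq b$. Put $\varepsilon=\bigvee_{b'\supsetneq b}\delta_{b'}$ and
$$\kappa=\bigvee_{b'\supsetneq b}\ \bigvee_{\ell:\ b\subseteq\pi(b',\ell)}(\delta_{b'}\wedge\lambda_\ell)\ \vee\bigvee_{\ell:\ b\subseteq\pi(b,\ell)}(\neg\varepsilon\wedge\lambda_\ell),$$
where empty disjunctions are $\bot$. At a point $u$ with $b\subseteq b(u)$, the formula $\neg\varepsilon$ says exactly that $b(u)=b$. Consequently,
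$$\text{if }b\subseteq b(u),\text{ then }\big(M,u\models\kappa\iff M^*,u\models\textstyle\bigwedge b\big).\tag{3}$$

We claim that $b\subseteq b(v)$ iff $\kappa$ holds in $M$ at every proper successor of $v$.

Suppose $b\subseteq b(v)$. Every proper successor $u$ satisfies $b\subseteq b(u)$ and $M^*,u\models\bigwedge b$. By (3), it satisfies $\kappa$ in $M$.

For the converse, use induction on the number of proper successors of $v$. Suppose they all satisfy $\kappa$, and let $u$ be one of them. All proper successors of $u$ satisfy $\kappa$, so $b\subseteq b(u)$ by the induction hypothesis. By (3), $M^*,u\models\bigwedge b$. As $u$ was arbitrary, $b\subseteq b(v)$. This proves the claim.

The only reflexive points are those of shape $O$, and they have no proper successors. We may therefore take
$$\delta_b=(o\vee\Box\kappa)\wedge\neg\varepsilon.$$

Finally, let $\rho(x)$ be the disjunction of the formulas $\delta_b\wedge\lambda_\ell$ over those occurring pairs $(b,\ell)$ whose repaired assignment makes $x$ true. Then $M^\rho=M^*$ for every model $M$. ∎

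### 6.5. Proof of Theorem C

Let $\sigma$ be any $L_I$-unifier of any formula $\varphi$. Choose a maximal system $S\supseteq S(\sigma)$. Take $\rho$ from Lemma 7, and let it fix the variables outside $X$.

Every $M^\rho$ belongs to $S$, so $\rho(\varphi)$ is valid in $\mathcal C_I$. Thus $\rho$ is a unifier. Since $\rho$ fixes the members of $S$, we have $S(\rho)=S$.

Let $\tau$ be a unifier with $S(\tau)\subseteq S$. Then $\rho$ fixes every model in $S(\tau)$, which means that
$$\vdash_{L_I}\tau(\rho(x))\leftrightarrow\tau(x)\qquad(x\in X).$$
Hence $\tau\preceq\rho$. In particular, $\sigma\preceq\rho$.

Now suppose that $\rho\preceq\tau$ for a unifier $\tau$. By Lemma 5, $S(\tau)$ is a system containing $S(\rho)=S$. Maximality gives $S(\tau)=S$, and so $\tau\preceq\rho$. Thus $\rho$ is a maximal unifier.

Every unifier therefore lies below a maximal unifier, and no formula is nullary in $L_I$. By Lemma 4, the formula $\xi$ is infinitary. Hence $L_I$ has infinitary type, with or without parameters. By §6.1, the logics $L_I$ are continuum many distinct extensions of K4 with the finite model property. ∎

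**Remark.** We have used the customary preorder, which compares substitutions on the variables of $\varphi$. In [10] they are compared on all variables. Our results hold under that convention too. In Lemma 1, first rename variables injectively in the values of $\tau$ so that $z$ is unused. In Sections 5 and 6, let $\rho$ fix the variables outside $X$; the equivalence $\tau(\rho(y))\leftrightarrow\tau(y)$ then holds for every variable $y$. All proofs that one unifier is not below another remain valid.
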